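\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Proj}{\mathbf{P}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\w}{\omega_X^{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cone}{C_{\mathrm{eff}}(X)^{\vee}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{Notations}{Notations}
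\numberwithin{equation}{section}

\begin{document}

\title[The multi-height error term on toric varieties]{Secondary term and optimal exponents in the multi-height analysis of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For smooth projective split toric varieties over $\Q$, we find the secondary term in the number of rational points whose multi-height lies in a translated polytope. When the polytope is cut out by ample classes and the Picard rank is at least two, this term vanishes and we bound what remains. The exponent obtained is optimal in every Picard rank at least four.
\end{abstract}

\maketitle

\section{Introduction}

The conjectures formulated in \cite{FMT}, \cite{BM} and \cite{Pey95} predict, from the geometry of a Fano variety, how many rational points of bounded height it has. Toric varieties were an early test case, settled by Batyrev and Tschinkel \cite{BT} through harmonic analysis. For split toric varieties over $\Q$ with globally generated anticanonical bundle, Salberger \cite{Sal} found a second proof through universal torsors, and de la Bret\`eche \cite{dlB} drew a power saving from this parametrization.

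In \cite[question 4.8]{Pey21}, Peyre asked for the number of points whose heights, taken all at once, lie in a fixed polytope translated by $\log(B)u$. The toric case was approached with height zeta functions in \cite{DT}. Bongiorno \cite[theorem 2.15]{Bon} proved the expected formula for split toric varieties over $\Q$, with relative error
$$O\bigl(B^{-(1-1/l)\kappa+\eps}\bigr).$$
Here $\kappa$ is the least value of $u$ on a boundary divisor, and $l\geqslant2$ is the least number of boundary divisors with empty intersection. The formula was then extended to toric stacks \cite{Bon2} and used to recover Manin's conjecture \cite{Bon3}. Takloo-Bighash, Tanimoto and Tschinkel \cite[theorem 2]{TTT} have since obtained it, without error term, for a much larger class of varieties over number fields.

Our aim is to find the true size of the error in Bongiorno's theorem. We first compute the relative error up to $o(B^{-\kappa})$, for every convex polytope. Only two special kinds of facets contribute at this order. Neither occurs if the Picard rank $t$ is at least $2$ and the polytope is defined by heights of ample line bundles. In that case we replace $1-1/l$ by
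$$\min(\gamma_t,\,l-\Theta),\qquad \gamma_2=\tfrac43,\quad\gamma_3=\tfrac32,\quad\gamma_t=2\ \text{ for }t\geqslant4,$$
where $\Theta$ is the supremum of the real parts of the zeros of the Riemann zeta function. This exponent is optimal for every pair $(t,l)$ with $t\geqslant4$. On every toric surface of rank at least $4$, it is the exact exponent for every $u$ and almost every such polytope.

For $l\geqslant3$ the exponent does not involve $\Theta$. For $l=2$, note that the preprint \cite{OAI} gives $\Theta\leqslant7/8$, and that a proof of $\Theta=1/2$ has just been announced (see \cite{RH}). With the latter value, the optimal exponent for $t\geqslant4$ is $3/2$ if $l=2$ and $2$ otherwise. None of our proofs depends on these two works.

We start from the parametrization of \cite{Sal} and \cite{Bon}. We then split the error according to the set of torsor coordinates in which a sum is compared with an integral, in the manner of Hoeffding's decomposition \cite{Hoe}. The pieces are Mellin integrals whose kernel is essentially the Fourier transform of the height computed in \cite{BT}. We bound them with the fourth moment of $\zeta$, as Hardy and Littlewood did in the Piltz divisor problem (see \cite[chapter XII]{Tit}). Zeros of $\zeta$ already appear in the work of de la Bret\`eche and Swinnerton-Dyer \cite{BSD} on a toric cubic surface. For $\Proj^1$, our secondary term comes down to a relation of Pillai and Chowla \cite{PC} for Euler's function.

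\textbf{Structure.} Section 2 contains the statements. Section 3 collects what we need about the universal torsor, and Section 4 splits the error term. The secondary term is computed in Section 5. Section 6 treats polytopes cut out by ample classes, and Section 7 shows that the exponents are optimal.

\section{Terminology and the precise statements}

\subsection{The multi-height of a toric variety}

Let $X$ be a smooth projective split toric variety over $\Q$, of dimension $n\geqslant1$ and Picard rank $t$, with fan $\Sigma$.

\begin{Notations}
We identify a cone with its set of edges, a subset of $\Sigma(1)$. The divisor of the edge $\rho$ is $D_\rho$, and $\pi:\C^{\Sigma(1)}\to\Pic(X)_\C$ sends $s$ to $\sum s_\rho[D_\rho]$. We put $V=\Pic(X)^\vee_\R$, and $a_\rho=\langle[D_\rho],a\rangle$ for $a\in V$. Thus $\cone$ is the set where all $a_\rho\geqslant0$, and $\langle\w,a\rangle=\sum a_\rho$.

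We write $\chi$ for the number of maximal cones, $\chi_I$ for the number of those disjoint from $I\subset\Sigma(1)$, and $\chi_\rho=\chi_{\{\rho\}}\geqslant1$. For a maximal cone $\sigma$, the classes $[D_\rho]$ with $\rho\notin\sigma$ form a basis of $\Pic(X)$, in which every ample class has positive coordinates (see \cite[chapters 4 and 6]{CLS}).

A \emph{primitive collection} is a minimal subset of $\Sigma(1)$ which is not a cone. Let $l_\rho\geqslant2$ be the least cardinality of a primitive collection containing $\rho$, so that $l=\min l_\rho$. Let $k_\rho$ be the number of primitive pairs containing $\rho$, that is, of boundary divisors disjoint from $D_\rho$.

The letter $\eps$ denotes an arbitrarily small positive number, which may change from line to line and on which implied constants may depend.
\end{Notations}

As in \cite{Bon}, line bundles carry the adelic norms of \cite[definition 9.2]{Sal}. The multi-height $h:X(\Q)\to V$ is given by $\langle L,h(P)\rangle=\log H_L(P)$, and $\tau(X)$ is the Tamagawa number. We put $d\nu=e^{\langle\w,a\rangle}da$, where $da$ gives covolume one to $\Pic(X)^\vee$.

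\begin{definition}
A \emph{window} is a compact convex polytope $\D\subset V$ with non-empty interior. Its error term $\E(a)$, for $a\in V$, is defined by
$$\sharp X(\Q)_{h\in\D+a}=\tau(X)\,e^{\langle\w,a\rangle}\bigl(\nu(\D)+\E(a)\bigr).$$
\end{definition}

Throughout, $u$ lies in the interior of $\cone$ and $\kappa=\min_\rho u_\rho>0$. An edge is \emph{minimal} if $u_\rho=\kappa$. The main theorem of \cite{Bon} reads $\E(\log(B)u)\ll B^{-(1-1/l)\kappa+\eps}$.

\subsection{The secondary term}

\begin{Notations}
For $j\in\Z$ and $x>0$, set
$$w_\rho(j)=\prod_{p\mid j}\frac{p\,\sharp D_\rho(\F_p)}{\sharp X(\F_p)}\prod_{p\nmid j}\frac{p\,\sharp(X\setminus D_\rho)(\F_p)}{(p-1)\,\sharp X(\F_p)},\qquad
\Delta_\rho(x)=\frac12\sum_{|j|\leqslant x}w_\rho(j)-x.$$
Define $\Delta^-_\rho(x)$ in the same way with $|j|<x$. For a primitive class $L\in\Pic(X)$, let $\nu_L$ be the measure $e^{\langle\w,a\rangle}da/dL$ on the hyperplanes where $\langle L,a\rangle$ is constant. Let $[x_\rho^-,x_\rho^+]$ be the range of $e^{a_\rho}$ on $\D$, and set
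$$\phi_\rho(x)=x^{-1}\nu_{[D_\rho]}\bigl(\D\cap\{a_\rho=\log x\}\bigr).$$
\end{Notations}

\begin{definition}
A facet of $\D$ is \emph{of the first kind} if $a_\rho$ is constant on it for some minimal edge $\rho$. It is \emph{of the second kind} if $e^{a_\rho-a_{\rho'}}$ is a rational constant on it, for two distinct minimal edges such that $\{\rho,\rho'\}$ is a cone and $\chi_{\{\rho,\rho'\}}>0$.
\end{definition}

\begin{theorem}\label{thmA}
For every window $\D$ we have, as $B\to+\infty$,
\begin{multline*}
B^\kappa\,\E(\log(B)u)=c(\D,u)\\
+\sum_{\rho\ \mathrm{minimal}}\frac{\chi_\rho}{\chi}\Bigl(\phi_\rho(x_\rho^+)\Delta_\rho(x_\rho^+B^\kappa)-\phi_\rho(x_\rho^-)\Delta^-_\rho(x_\rho^-B^\kappa)\Bigr)+o(1).
\end{multline*}
The constant $c(\D,u)$ is given by \eqref{constant}. It is positive if $\D$ has a facet of the second kind, and zero otherwise. Moreover $\E(\log(B)u)=o(B^{-\kappa})$ if and only if $\D$ has no facet of either kind.
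\end{theorem}

\subsection{The case of ample windows}

\begin{definition}
A window is \emph{ample} if on each of its facets $\langle L,a\rangle$ is constant for some ample class $L\in\Pic(X)_\R$.
\end{definition}

\begin{example}
Let $L_1,\dots,L_t$ be independent ample classes and $0<\alpha_i<\alpha'_i$. The conditions $\alpha_i\leqslant H_{L_i}(P)B^{-\langle L_i,u\rangle}\leqslant\alpha'_i$ say that $h(P)\in\D+\log(B)u$ for an ample window $\D$.
\end{example}

If $t=1$, every facet is of the first kind, so the error is never $o(B^{-\kappa})$. For $t\geqslant2$ we have the following, which is our main result. Recall that $\gamma_2=4/3$, $\gamma_3=3/2$ and $\gamma_t=2$ for $t\geqslant4$.

\begin{theorem}\label{thmB}
Let $t\geqslant2$ and let $\D$ be an ample window. Uniformly for $a\in\cone$,
$$\E(a)\ll\sum_{\rho\in\Sigma(1)}e^{-(\min(\gamma_t,\,l_\rho-\Theta)-\eps)a_\rho}.$$
In particular,
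$$\sharp X(\Q)_{h\in\D+\log(B)u}=\nu(\D)\tau(X)B^{\langle\w,u\rangle}\Bigl(1+O\bigl(B^{-\min(\gamma_t,\,l-\Theta)\kappa+\eps}\bigr)\Bigr).$$
Furthermore, as $B\to+\infty$,
\begin{equation}\label{meansquare}
\Bigl(\int_{|v|\leqslant1}|\E(\log(B)u+v)|^2dv\Bigr)^{1/2}\ll B^{-\min(\frac{t+1}2,\,2,\,l-\Theta)\kappa+\eps}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thmC}
\begin{enumerate}
\item Let $t,l\geqslant2$ and $\theta>\min(2,l-\Theta)$. There exist $X$ with these invariants, an ample window and a vector $u$ such that $\E(\log(B)u)$ is not $O(B^{-\theta\kappa})$.
\item Suppose that $t\geqslant4$ and that $k_\rho\geqslant3$ for some minimal edge. Let $\D_0$ be an ample window. For almost all $(\lambda,v)\in\R_{>0}\times V$, the error $\E(\log(B)u)$ of the window $\lambda\D_0+v$ is not $O(B^{-\theta\kappa})$ for any $\theta>2-\Theta$.
\end{enumerate}
\end{theorem}

On a surface $k_\rho=t-1$ for every edge, so the second part applies to all surfaces with $t\geqslant4$ and to all $u$.

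\begin{remark}
The exponent $\min(\gamma_t,l-\Theta)$ is thus optimal for $t\geqslant4$ and for $(t,l)=(3,2)$. We do not claim that it is optimal in the other cases. There one may expect \eqref{meansquare} to hold without averaging. For products of two or three projective spaces, however, the exponent $(t+1)/2$ corresponds to the conjectured error terms in the divisor problems of Dirichlet and Piltz.
\end{remark}

\section{Preliminaries on the universal torsor}

\subsection{The local height at the real place}

We use the following facts from \cite[section 3]{Bon} and \cite[sections 9--11]{Sal}. The universal torsor $\T$ is the open subscheme of $\mathbf{A}^{\Sigma(1)}_\Z$ whose points over a field are the $y$ such that $\{\rho\mid y_\rho=0\}$ is a cone. A rational point of $X$ has $2^t$ lifts $y\in\T(\Z)$. Its multi-height is $h_\infty(y)$, where the continuous map $h_\infty:\T(\R)\to V$ satisfies, for every ample $L\in\Pic(X)$,
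\begin{equation}\label{height}
e^{\langle L,h_\infty(y)\rangle}=\max\Bigl\{\prod|y_\rho|^{j_\rho}\ \Big|\ j\in\N^{\Sigma(1)},\ \pi(j)=L\Bigr\}.
\end{equation}
Let $|\Sigma|\subset\R^{\Sigma(1)}$ be the union of the orthants $\R_{\geqslant0}^\sigma$, for $\sigma\in\Sigma$.

\begin{lemma}\label{param}
The map $\Lambda:V\times|\Sigma|\to\R^{\Sigma(1)}$ given by $\Lambda(a,z)=(a_\rho-z_\rho)_\rho$ is a homeomorphism. It preserves the measure on $V\times\R_{\geqslant0}^\sigma$ for each maximal cone $\sigma$, and $h_\infty(\exp\Lambda(a,z))=a$.
\end{lemma}

\begin{proof}
Consider the map $\R^{\Sigma(1)}\to\R^n$ which sends the basis vectors to the generators of the edges. Its kernel is $V$. It restricts to a homeomorphism on $|\Sigma|$, because the fan is complete and regular. This proves the first claim. The second holds because $([D_\rho])_{\rho\notin\sigma}$ is a basis of $\Pic(X)$. Finally, if $z\in\R_{\geqslant0}^\sigma$, each monomial in \eqref{height} is at most $e^{\langle L,a\rangle}$, with equality for the one which involves no edge of $\sigma$.
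\end{proof}

By continuity, allowing $z_\rho=+\infty$ gives all points of $\T(\R)$ with non-negative coordinates. For a bounded function $\psi$ on $V$ with bounded support, let $F_\psi=\psi\circ h_\infty$, extended by zero outside $\T(\R)$. If all $\Re s_\rho>0$, the lemma gives its Mellin transform:
\begin{equation}\label{kernel}
K_\psi(s)=\int_{y>0}F_\psi(y)\prod_\rho y_\rho^{s_\rho-1}dy=\Bigl(\int_V\psi(a)e^{\langle\pi(s),a\rangle}da\Bigr)\sum_{\sigma\ \mathrm{maximal}}\ \prod_{\rho\in\sigma}\frac1{s_\rho}.
\end{equation}
We write $F$ and $K$ when $\psi=\one_\D$. Choose $C$ such that all $|a_\rho|<\log C$ on $\D$. The set $\mathcal P=\Lambda(\D\times|\Sigma|)$ is a union of $\chi$ convex polyhedra. Hence, on the non-negative orthant:
\begin{enumerate}
\item[(F1)] $F$ vanishes outside $[0,C]^{\Sigma(1)}$, and does not depend on $y_\rho$ for $y_\rho\leqslant1/C$;
\item[(F2)] as a function of one coordinate, $F$ is the indicator function of a union of at most $\chi$ intervals.
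\end{enumerate}

The boundary of $\mathcal P$ is the union of the \emph{panels} $\Lambda(\Phi\times\R_{\geqslant0}^\sigma)$, where $\Phi$ is a facet of $\D$ and $\sigma$ a maximal cone. If $L$ is an outer normal to $\Phi$, an outer normal to the panel is the vector $c$ which vanishes on $\sigma$ and satisfies $\pi(c)=L$.

Single out an edge, labelled $1$, and write $y=(y_1,y')$. If $c_1\neq0$, the exponential of the panel is the graph $y_1=M(y')$ of a monomial $M(y')=\lambda\prod_{\rho\neq1}y_\rho^{-c_\rho/c_1}$ over a bounded, logarithmically convex set $\Omega$. On $\Omega$, both $M$ and the variables on which it depends lie in $[1/C,C]$. For $y'$ outside a finite union $\mathcal Z$ of exponentials of hyperplanes, the line over $y'$ meets the panels only transversally and at interior points. For such $y'$,
\begin{equation}\label{graphs}
F(y)=\sum_{c_1>0}\one_\Omega(y')\one_{y_1\leqslant M(y')}-\sum_{c_1<0}\one_\Omega(y')\one_{y_1<M(y')},
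\end{equation}
the sums being over panels.

Single out a second edge, labelled $2$. We call a function of $(y_1,y_2)$ \emph{elementary} if it is $\one_J(y_2)\one_{y_1\leqslant\lambda y_2^\alpha}$, or the same with strict inequality, where:
\begin{itemize}
\item $J\subset(0,C]$ is an interval, possibly a point, on which $\lambda y_2^\alpha\in[1/C,C]$;
\item $\alpha$ is $0$ or one of the numbers $-c_2/c_1$, and $J\subset[1/C,C]$ if $\alpha\ne0$.
\end{itemize}

\begin{lemma}\label{slices}
For almost all values of the other coordinates, $(y_1,y_2)\mapsto F(y)$ is a signed sum of elementary functions. Their number is bounded in terms of $X$ and the number of facets of $\D$.
\end{lemma}

\begin{proof}
For almost all such values, only boundedly many $y_2$ give a point of $\mathcal Z$. We apply \eqref{graphs}, and correct it at each of these $y_2$ by functions for which $J$ is a point and $\alpha=0$. This is possible by (F1) and (F2).
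\end{proof}

\subsection{The M\"obius function and the Tamagawa number}

Define integers $\mu_S$, for $S\subset\Sigma(1)$, by requiring that $\sum_{S\subset I}\mu_S$ be $1$ if $I$ is a cone and $0$ otherwise. Let $\mathcal S$ be the set of non-empty unions of primitive collections. By inclusion--exclusion, $\mu_\varnothing=1$, $\mu_S=-1$ if $S$ is primitive, and $\mu_S=0$ if $S\notin\mathcal S\cup\{\varnothing\}$. Salberger's M\"obius function \cite[definition 11.9]{Sal} is given by
$$G(s)=\sum_{d\in(\N^*)^{\Sigma(1)}}\mu(d)\prod_\rho d_\rho^{-s_\rho}=\prod_p\sum_S\mu_Sp^{-s_S},\qquad s_S=\sum_{\rho\in S}s_\rho.$$
On integral points of $\T(\R)$, the indicator function of $\T(\Z)$ is $\sum_{d\mid y}\mu(d)$. We write $s=\beta+i\xi$ with $\beta,\xi$ real, and $\Pi(d)=\prod d_\rho$.

The product of the finite local densities is $G(\one)$, and $\Vol(h_\infty^{-1}(\D))$ is $2^t\nu(\D)$ times the real density (see \cite[sections 3.4 and 3.5]{Bon}). So \eqref{kernel} gives
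$$\tau(X)=2^n\chi\,G(\one).$$
Let $G_I$ be obtained from $G$ by setting $s_\rho=1$ for $\rho\notin I$. We write $G_\rho(s)=\sum_{d\geqslant1}g_\rho(d)d^{-s}$ when $I=\{\rho\}$.

\begin{lemma}\label{euler}
\begin{enumerate}
\item The series $G$ converges absolutely if $\beta_S>1$ for all $S\in\mathcal S$. In particular $G_\rho$ converges absolutely for $\Re s>2-l_\rho$.
\item Let $U$ be the convex open set where $\beta_S>\Theta$ for primitive $S$ and $\beta_S>1$ for the other $S\in\mathcal S$. Then $G$ is holomorphic for $\beta\in U$, and $G(s)\ll(1+|\xi|)^\eps$ locally uniformly in $\beta$.
\item If $l_\rho=2$, then $G_\rho(s)=\zeta(s+1)^{-k_\rho}\zeta(2s+2)^{-\binom{k_\rho}2}G^*_\rho(s)$, where the Euler product $G^*_\rho$ converges absolutely for $\Re s>-2/3$. Its non-real zeros there are simple. In particular $G_\rho(0)=0$.
\item If $I=\{1,2\}$ is primitive, the Dirichlet series $\zeta(s_1+s_2)G_I(s_1,s_2)$ converges absolutely for $\beta_1,\beta_2>0$.
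\item We have $G(\one)w_\rho(j)=\sum_{d\mid j}g_\rho(d)$ for $j\neq0$, and $G(\one)w_\rho(0)=G_\rho(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. On $U$, the product of $G$ by the $\zeta(s_S)$, for $S$ primitive, is an absolutely convergent Euler product, because $2\Theta\geqslant1$. Part (2) then follows from Littlewood's bound $1/\zeta(s)\ll(1+|\Im s|)^\eps$, valid in every closed half-plane inside $\Re s>\Theta$ (see \cite[\S14.2]{Tit}, whose argument works for any value of $\Theta$).

The factor of $G_\rho$ at $p$ is $A_p+A'_pp^{-s}$, with real numbers $A_p=1+O(p^{-2})$ and $A'_p=-k_\rho/p+O(p^{-2})$. Here $A_p>0$ is the probability that $y\in\F_p^{\Sigma(1)}$ lies in $\T(\F_p)$ given that $y_\rho\neq0$, and $A_p+A'_p$ is this probability given that $y_\rho=0$. The factorization in (3) follows from $(1-kx)(1-x)^{-k}=1-\binom k2x^2+O(x^3)$. The factor at $p$ has only simple zeros, at which $p^{-s}$ is real. For non-real $s$, this happens for at most one prime. Bayes' formula gives (5), both sides being zero when $j=0$ and $l_\rho=2$.

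For (4), the factor of $G_I$ at $p$ is $1-p^{-s_1-s_2}$ plus terms which are $O(p^{-1-\min(1,\beta_1,\beta_2)})$.
\end{proof}

\section{Lift of the error term to the universal torsor}

\begin{Notations}
For $\eta>0$ and a function $f$ on $(0,\infty)$, put
$$\mathsf A_\eta f=\eta\sum_{j\geqslant1}f(j\eta),\qquad\nabla_\eta f=\mathsf A_\eta f-\int_0^\infty f.$$
For $I\subset\Sigma(1)$, let $F_I$ be the integral of $F$ over the coordinates $y_\rho>0$ with $\rho\notin I$, and let $f_\rho=F_{\{\rho\}}$. Let $\nabla^I_\eta F$ be the result of applying $\nabla_{\eta_\rho}$ to $F_I$ in each variable $y_\rho$, $\rho\in I$. Given $a\in V$, put $Y_\rho=e^{a_\rho}$, $Y=\min Y_\rho$, and
$$E_I=\sum_d\frac{\mu(d)}{\Pi(d)}\nabla^I_{(d_\rho/Y_\rho)}F,\qquad E^*_\rho=E_{\{\rho\}}+\frac{G_\rho(0)f_\rho(0)}{2Y_\rho}.$$
\end{Notations}

If $f$ is supported in $(0,C]$, then $|\mathsf A_\eta f|\leqslant C\sup|f|$ for all $\eta$, and $|\nabla_\eta f|$ is at most $\eta$ times the variation of $f$. By (F2) and lemma \ref{euler}(1), for every $\rho\in I$ we get
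\begin{equation}\label{trivial}
\nabla^I_\eta F\ll\min(1,\eta_\rho),\qquad E_I\ll\min(1,Y_\rho^{-1+\eps}).
\end{equation}
M\"obius inversion and the identity $\mathsf A_\eta=\int+\nabla_\eta$ give
\begin{equation}\label{positive}
e^{-\langle\w,a\rangle}\sum_{y\in\T(\Z),\ y>0}F\bigl((y_\rho/Y_\rho)_\rho\bigr)=\sum_{I\subset\Sigma(1)}E_I .
\end{equation}
The same holds with any $F_\psi$ in place of $F$.

\begin{prop}\label{decomp}
For $a\in\cone$,
$$\chi\,G(\one)\,\E(a)=\sum_\rho E^*_\rho+\sum_{\sharp I\geqslant2}E_I+O(Y^{-2+\eps}).$$
\end{prop}

\begin{proof}
We count the $y\in\T(\Z)$ with $F((y_\rho/Y_\rho)_\rho)=1$, and divide by $2^{n+t}e^{\langle\w,a\rangle}$. The points with no zero coordinate give \eqref{positive}, where $E_\varnothing=\chi G(\one)\nu(\D)$. Those with two zero coordinates give $O(Y^{-2})$ by (F1).

Suppose that only $y_\rho$ vanishes. If $\{\rho,\rho'\}$ is a primitive pair, then $y_{\rho'}=\pm1$. The contribution is again $O(Y^{-2})$, and $G_\rho(0)=0$. If $l_\rho\geqslant3$, then by (F2) the contribution is
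$$\frac1{2Y_\rho}\sum_d\frac{\mu(d)d_\rho}{\Pi(d)}\Bigl(f_\rho(0)+O\Bigl(\sum_{\rho'\neq\rho}(d_{\rho'}/Y_{\rho'})^{1-\eps}\Bigr)\Bigr).$$
These series converge absolutely by lemma \ref{euler}(1), applied with $\beta_\rho=0$, $\beta_{\rho'}=\eps$ and the other coordinates equal to $1$.
\end{proof}

Only (F1) and (F2) were used. Combining the proposition with \eqref{trivial}, we therefore have
\begin{equation}\label{first}
\E(a)\ll Y^{-1+\eps}
\end{equation}
uniformly for all compact convex polytopes, of any dimension, inside a fixed bounded set.

\begin{lemma}\label{marginal}
For all $x>0$,
$$f_\rho(x)=\chi_\rho\phi_\rho(x)+(\chi-\chi_\rho)\int_x^\infty\phi_\rho(z)\frac{dz}z.$$
Consequently $f_\rho=\chi_\rho\phi_\rho(x_\rho^+)\one_{[0,x_\rho^+]}-\chi_\rho\phi_\rho(x_\rho^-)\one_{[0,x_\rho^-)}+\tilde f_\rho$, where $\tilde f_\rho$ is continuous, piecewise smooth and compactly supported. Its derivative has bounded variation and is supported in $[x_\rho^-,x_\rho^+]$.
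\end{lemma}

\begin{proof}
Use lemma \ref{param}. A maximal cone contributes $\phi_\rho(x)$ if it does not contain $\rho$, and the integral otherwise. Between two consecutive values of $a_\rho$ at vertices of $\D$, the slice $\D\cap\{a_\rho=\log x\}$ has a fixed combinatorial type, and its vertices are affine functions of $\log x$. Triangulating it shows that $\phi_\rho$ is smooth on the corresponding closed interval. So $\phi_\rho$ can only jump at $x_\rho^\pm$.
\end{proof}

\section{Computation of the secondary term}

In this section $a=\log(B)u$, so that $Y=B^\kappa$, and $B\to+\infty$.

\subsection{The terms with one coordinate}

\begin{prop}\label{one}
For a minimal edge $\rho$,
$$Y E^*_\rho=G(\one)\chi_\rho\bigl(\phi_\rho(x_\rho^+)\Delta_\rho(x_\rho^+Y)-\phi_\rho(x_\rho^-)\Delta^-_\rho(x_\rho^-Y)\bigr)+o(1).$$
\end{prop}

\begin{proof}
By lemma \ref{euler}(5),
$$\frac{YE^*_\rho}{G(\one)}=\frac12\sum_{j\in\Z}w_\rho(j)f_\rho(|j|/Y)-Y\int_0^\infty f_\rho.$$
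The two indicator functions in lemma \ref{marginal} give the stated terms, and $\tilde f_\rho$ gives $-\int\Delta_\rho(xY)\tilde f_\rho'(x)dx$. After an integration by parts, it remains to prove that $\int_0^x\Delta_\rho=o(x)$. We apply Perron's formula and remove the residues at $1$ and $0$:
$$\frac{G(\one)}x\int_0^x\Delta_\rho=\frac1{2i\pi}\int_{\Re s=\beta}\zeta(s)G_\rho(s)\frac{x^s\,ds}{s(s+1)}.$$
If $l_\rho\geqslant3$ we take $\beta=-1/4$, and the integral is $O(x^{-1/4})$. If $l_\rho=2$, there is no pole at $0$, and $G_\rho(s)\ll(1+|\Im s|)^\eps$ for $\Re s\geqslant0$ by lemma \ref{euler}(3) and \cite[\S3.6]{Tit}. We then take $\beta=0$. The integral converges absolutely, so it tends to $0$ by the Riemann--Lebesgue lemma.
\end{proof}

\subsection{The terms with several coordinates}

\begin{lemma}\label{weyl}
Let $I$ consist of minimal edges, fix $d$, and put $\eta=d/Y$. If $\sharp I\geqslant3$, or if $\sharp I=2$ and $\chi_I=0$, then $Y\nabla^I_\eta F\to0$. If $I=\{1,2\}$ and $\chi_I>0$, then
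$$Y\nabla^I_\eta F\longrightarrow\chi_I\sum_\Phi\frac{\gcd(rd_2,r'd_1)}{2r'}\int_\Phi e^{-a_1}d\nu_{[D_1]-[D_2]}.$$
Here $\Phi$ runs over the facets on which $e^{a_1-a_2}$ is a rational constant, written $r/r'$ in lowest terms.
\end{lemma}

\begin{proof}
Let $1\in I$. For $J\subset I\setminus\{1\}$, let $\mathrm m_J$ be the product measure in the variables $y'$ given by $\mathsf A_{\eta_\rho}$ for $\rho\in J$ and by Lebesgue measure otherwise. Then
$$Y\nabla^I_\eta F=d_1\sum_J(-1)^{\sharp I-1-\sharp J}\int\eta_1^{-1}\nabla_{\eta_1}F\;d\mathrm m_J.$$
The integrand is bounded. By \eqref{graphs}, outside $\mathcal Z$ it equals
$$\sum_{c_1<0}\one_\Omega-\sum_{c_1\neq0}\one_\Omega\,\{\sgn(c_1)M/\eta_1\},$$
where braces denote the fractional part. Each $\mathrm m_J$ converges weakly to Lebesgue measure. So $\mathcal Z$ is negligible, and the first sum disappears in the alternating sum over $J$. So does every panel for which $M$ is constant. For the other panels we compute the limit of $\int_\Omega\{\pm M/\eta_1\}d\mathrm m_J$.

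Suppose first that $M=(r/r')y_2$ for an edge $2\in J$. At $y_2=j\eta_2$ the integrand is $\{\pm jrd_2/(r'd_1)\}$, which is periodic in $j$. The limit is
$$\Bigl(\frac12-\frac{\gcd(rd_2,r'd_1)}{2r'd_1}\Bigr)\Vol(\Omega).$$

In all other cases we claim that the limit is $\frac12\Vol(\Omega)$. Choose a variable $y_2$ on which $M$ depends. Away from the coordinate hyperplanes, $\mathrm m_J$ is invariant under $y_2\mapsto y_2+b/Y$, where $b=d_2$ if $2\in J$ and $b>0$ is arbitrary otherwise. We can thus arrange that $b\,\partial_2M$ is a non-constant monomial or an irrational constant. For an integer $k\neq0$ and a continuous $\varphi$ with compact support in the open orthant, this invariance and Taylor's formula give
$$\int\varphi\cdot\bigl(e^{2i\pi kb\,\partial_2M/d_1}-1\bigr)\,e^{2i\pi kM/\eta_1}\,d\mathrm m_J\longrightarrow0.$$
The factor in parentheses does not depend on $B$, and it vanishes only on a closed null set. By approximation $\int_\Omega e^{2i\pi kM/\eta_1}d\mathrm m_J\to0$, and Weyl's criterion proves the claim.

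Hence a panel survives the alternating sum only if $I=\{1,2\}$ and $M=(r/r')y_2$. Such panels come from a facet $\Phi$ as in the statement and a maximal cone disjoint from $I$. For them, $\Vol(\Omega)=\int_\Phi e^{-a_1}d\nu_{[D_1]-[D_2]}$ by lemma \ref{param}.
\end{proof}

\subsection{The primitive pairs}

For a primitive pair, the limit in lemma \ref{weyl} cannot be summed over $d$ by dominated convergence, and we need cancellation in the M\"obius function. We recall van der Corput's estimate (see \cite[chapter 2]{Kra}): if $g$ is of class $C^2$ and $|g''|\asymp A$ on an interval of length at most $N$, with $N\geqslant1$, then the sum of $\{g(j)\}-\frac12$ over the integers of this interval is $O(NA^{1/3}+A^{-1/2})$.

\begin{lemma}\label{planar}
Let $\Gamma$ be an elementary function with $\alpha\neq1$, and let $\eta_1\leqslant\eta_2$. Then $\nabla_{\eta_1}\nabla_{\eta_2}\Gamma\ll\min(1,(\eta_1\eta_2)^{2/3})$.
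\end{lemma}

\begin{proof}
We have
\begin{equation}\label{saw}
\nabla_{\eta_1}\Gamma=-\eta_1\one_J(y_2)\,\vartheta(\lambda y_2^\alpha/\eta_1),
\end{equation}
where $\vartheta(x)=\{x\}$, or $\vartheta(x)=1-\{-x\}$ if the inequality defining $\Gamma$ is strict. This is $O(\min(1,\eta_1))$, which suffices if $\eta_2\geqslant1$. Let $\eta_2<1$. If $\alpha=0$, applying $\nabla_{\eta_2}$ gives $O(\eta_1\eta_2)$.

Otherwise write $\vartheta=\frac12+(\vartheta-\frac12)$. The constant contributes $O(\eta_1\eta_2)$, and the integral of $\vartheta-\frac12$ contributes $O(\eta_1^2)$. By van der Corput's estimate with $N=C/\eta_2$ and $A=\eta_2^2/\eta_1$, its sum contributes $O((\eta_1\eta_2)^{2/3}+\eta_1^{3/2})$. All these terms are $O((\eta_1\eta_2)^{2/3})$.
\end{proof}

\begin{prop}\label{pairs}
If $I=\{1,2\}$ is a primitive pair of minimal edges, then $E_I=o(1/Y)$.
\end{prop}

\begin{proof}
Let $g(d_1,d_2)$ be the coefficients of the series in lemma \ref{euler}(4). With the usual M\"obius function $\mu(k)$, we have
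$$E_I=\sum_{d_1,d_2}\frac{g(d_1,d_2)}{d_1d_2}\,\mathcal R_{d_1/Y,\,d_2/Y}F_I,\qquad\mathcal R_{\eta_1,\eta_2}=\sum_{k\geqslant1}\frac{\mu(k)}{k^2}\nabla_{k\eta_1}\nabla_{k\eta_2}.$$
Put $\eta=\sqrt{\eta_1\eta_2}$. By symmetry, lemma \ref{slices} and dominated convergence, it is enough to prove two statements for an elementary function $\Gamma$ and $\eta_1\leqslant\eta_2$. The first is that $\mathcal R_{\eta_1,\eta_2}\Gamma\ll\eta$ uniformly. The second is that $\mathcal R_{\eta_1,\eta_2}\Gamma=o(\eta)$ when $\eta\to0$ with $\Gamma$ and $\eta_1/\eta_2$ fixed.

Suppose that $\alpha\neq1$, and put $\varphi(x)=x^{-2}\nabla_{x\eta_1/\eta}\nabla_{x\eta_2/\eta}\Gamma$. Then $\mathcal R_{\eta_1,\eta_2}\Gamma=\eta^2\sum\mu(k)\varphi(k\eta)$. The function $\varphi$ has locally bounded variation on $(0,\infty)$. By lemma \ref{planar} it is $O(\min(x^{-2/3},x^{-2}))$, and this majorant is decreasing and integrable. This gives the first statement. The second then follows from $\sum_{k\leqslant x}\mu(k)=o(x)$.

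Suppose that $\alpha=1$. We sum over $k$ first, as in the study of Farey fractions \cite{Nie}. The substitution $y_2=kx$ in \eqref{saw} gives
$$\mathcal R_{\eta_1,\eta_2}\Gamma=-\eta_1\nabla_{\eta_2}\bigl(\vartheta(\lambda x/\eta_1)\,\mathcal M(x)\bigr),\qquad\mathcal M(x)=\sum_{kx\in J}\mu(k).$$
The interchange of sum and integral is valid because $\vartheta(x)\leqslant x$. The function $\mathcal M$ is supported in $(0,C]$. By the prime number theorem it is $O(x^{-1}\log^{-2}(9C/x))$ there, and this majorant is again decreasing and integrable. This gives the first statement. The sequence $\vartheta(\lambda j\eta_2/\eta_1)$ has a mean value, so $\eta_1^{-1}\mathcal R_{\eta_1,\eta_2}\Gamma$ tends to a multiple of
$$\int_0^\infty\mathcal M=\lim_{x\to0}\int_J\ \sum_{k\leqslant y/x}\frac{\mu(k)}k\,dy=0.\qedhere$$
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of theorem \ref{thmA}]
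We use proposition \ref{decomp}. By \eqref{trivial}, every term which involves a non-minimal edge is $o(1/Y)$. Propositions \ref{one} and \ref{pairs} treat single edges and primitive pairs. For any other $I$, \eqref{trivial} gives $Y\nabla^I_{d/Y}F\ll\prod_{\rho\in I}d_\rho^{1/\sharp I}$. Since $\sharp S-\sharp(S\cap I)/\sharp I>1$ for all $S\in\mathcal S$, we may sum lemma \ref{weyl} over $d$ by dominated convergence. This proves the formula, with
\begin{equation}\label{constant}
c(\D,u)=\sum_{I,\Phi}\frac{\chi_I}{2r'\chi\,G(\one)}\Bigl(\sum_d\frac{\mu(d)\gcd(rd_2,r'd_1)}{\Pi(d)}\Bigr)\int_\Phi e^{-a_1}d\nu_{[D_1]-[D_2]}.
\end{equation}
Here $I=\{1,2\}$ runs over the cones made of two minimal edges with $\chi_I>0$, and $\Phi,r,r'$ are as in lemma \ref{weyl}.

The integers $j$ with $d_1\mid rj$ and $d_2\mid r'j$ have density $\gcd(rd_2,r'd_1)/(d_1d_2)$. So the series in \eqref{constant} is an absolutely convergent Euler product, whose factor at $p$ is the probability that $(rj,r'j,y_3,y_4,\dots)$ reduces to a point of $\T(\F_p)$. This happens whenever $j,y_3,y_4,\dots$ are prime to $p$. Hence the series is positive.

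If there is no facet of the first kind, the sum over $\rho$ in the theorem is zero. Otherwise $\phi_\rho(x_\rho^+)>0$ or $\phi_\rho(x_\rho^-)>0$ for some minimal $\rho$. In the first case, at $Y=2^j/x_\rho^+$ the sum exceeds its left limit by at least $\chi_\rho\phi_\rho(x_\rho^+)w_\rho(2)/\chi>0$, since all the jumps have the same sign. In the second case the same holds at $Y=2^j/x_\rho^-$ with the right limit. So the sum has no limit, which proves the last assertion.
\end{proof}

\section{Estimation of the error term for ample windows}

In this section $t\geqslant2$ and $\D$ is ample. The normal $c$ to a panel attached to $\sigma$ then has support exactly $\Sigma(1)\setminus\sigma$, and its non-zero coordinates have the same sign.

\begin{definition}
A set $I\subset\Sigma(1)$ is \emph{small} if it does not contain the complement of any maximal cone. In particular $I$ is small if $\sharp I<t$.
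\end{definition}

\subsection{Smoothing of the window}

Let $\delta>0$ be small. Let $\D^\pm$ be the dilates of $\D$ by $1\pm\delta$ about a fixed interior point. Fix a smooth probability density $\varphi$ on $V$ with sufficiently small support around $0$. Then the convolutions $\psi^\pm$ of $\one_{\D^\pm}$ with $\delta^{-t}\varphi(\cdot/\delta)$ satisfy $\psi^-\leqslant\one_\D\leqslant\psi^+$. We write $F^\pm$, $K^\pm$ and $E_I^\pm$ for the objects attached to $\psi^\pm$.

\begin{lemma}\label{smoothing}
If $I$ is small, then $F_I$ is continuous and $E_I^\pm=E_I+O(\delta)$.
\end{lemma}

\begin{proof}
The support of $F^+-F^-$ is covered by bounded sets, one for each panel, on which $\sum c_\rho\log y_\rho$ is within $O(\delta)$ of a constant. There is an edge $\rho\notin I$ with $c_\rho\neq0$. Integrating first over $y_\rho$ gives $F_I^+-F_I^-\ll\delta$ uniformly. Both claims follow, since the $F_I^\pm$ are continuous.
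\end{proof}

\subsection{Upper bounds for the Mellin transforms}

A \emph{weight} on a real vector space is a finite sum of functions $\prod_j(1+|\ell_j(\xi)|)^{-1}$, where $(\ell_j)$ is a basis of the dual space. The restriction of a weight to a subspace is bounded by a weight. The letter $W$ denotes a weight, not always the same.

\begin{lemma}\label{decay}
Let $\beta$ lie in a compact subset of $(0,\infty)^{\Sigma(1)}$, and let $\xi\in\R^I$. There is a weight $W$ on $\R^I$ such that, uniformly in $\delta$:
\begin{enumerate}
\item $K(s)\ll(1+|\xi|)^{-1}W(\xi)$ if $I$ is small;
\item $K^\pm(s)\ll\delta^{-b}(1+|\xi|)^{-b}W(\xi)$ for $0\leqslant b\leqslant1$, and $K^\pm(s)\ll(1+|\xi|)^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi$ be a polytope in $V$, and let $z\in\Pic(X)_\C$ have bounded real part. Write $z'$ for the restriction of $\Im z$ to the direction space of $\Phi$. Then $\int_\Phi e^{\langle z,a\rangle}da\ll W(z')$. This is trivial for $|z'|\leqslant1$. Otherwise the divergence theorem gains a factor $|z'|^{-1}$ and replaces $\Phi$ by its facets, and we conclude by induction on the dimension.

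Now apply the divergence theorem to $K(s)=\int_{\mathcal P}e^{\sum s_\rho x_\rho}dx$. It expresses each $s_\rho K(s)$ as a linear combination of the integrals over the panels, which are constant multiples of
$$\int_\Phi e^{\langle\pi(s),a\rangle}da\ \prod_{\rho'\in\sigma}s_{\rho'}^{-1}.$$
The vectors $\xi$ which vanish on $\sigma$ and for which $\pi(\xi)$ is normal to $\Phi$ form the line $\R c$. Hence
\begin{equation}\label{panelbound}
K(s)\ll(1+|\xi|)^{-1}\sum_{\mathrm{panels}}W_c(\xi),
\end{equation}
where $W_c$ is a weight on $\R^{\Sigma(1)}/\R c$. If $I$ is small, $\R^I$ injects into each of these quotients, which proves (1).

The bound \eqref{panelbound} is uniform for the dilates $\D^\pm$. By \eqref{kernel}, it therefore holds for $K^\pm$ with an extra factor $(1+\delta|\pi(\xi)|)^{-1}$. Since $\pi(c)\neq0$, there is a linear form $\ell$ which factors through $\pi$ and satisfies $\ell(c)\neq0$. Then $(1+|\ell|)^{-1}W_c$ is a weight on $\R^{\Sigma(1)}$, and (2) follows from
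$$(1+\delta|\ell(\xi)|)^{-1}(1+|\xi|)^{-1}\ll\delta^{-b}(1+|\xi|)^{-b}(1+|\ell(\xi)|)^{-1}.\qedhere$$
\end{proof}

We shall use the moment bounds
\begin{equation}\label{moments}
\int_{-T}^T|\zeta(\beta+i\xi)|^kd\xi\ll T^{1+\eps}\qquad(T\geqslant1).
\end{equation}
They hold locally uniformly in $\beta$, for $k=4$ and $\frac12\leqslant\beta<1$ (see \cite[chapter VII]{Tit}), and for $k=6$ and $\frac58\leqslant\beta<1$ (see \cite[theorem 8.4]{Ivi}). For $J\subset I$ and $\beta\in(0,1)^I$, put
$$b_J(\beta)=\sum_{\rho\in J}\max(0,\tfrac12-\beta_\rho)+\sum_{\rho\in I\setminus J}(1-\beta_\rho).$$

\begin{lemma}\label{integrable}
Let $W$ be a weight on $\R^I$.
\begin{enumerate}
\item If $Z\geqslant0$ and $\int_{-T}^TZ\ll T^{1+\eps}$ for $T\geqslant1$, then $W(\xi)(1+|\xi|)^{-b}Z(\xi_\rho)$ is integrable for all $b>0$ and $\rho\in I$.
\item If $\sharp J\leqslant4$ and $b>b_J(\beta)$, then the integral of $W(\xi)(1+|\xi|)^{-b}\prod_{\rho\in I}|\zeta(s_\rho)|$ is bounded, locally uniformly in $\beta$.
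\end{enumerate}
\end{lemma}

\begin{proof}
Given a basis $(\ell_j)$, write $\xi_\rho=\sum\lambda_j\ell_j(\xi)$. For each $\xi$ there is a $j$ with $\lambda_j\neq0$ and $|\ell_j(\xi)|\gg|\xi_\rho|$, and replacing $\ell_j$ by $\xi_\rho$ gives another basis. So we may assume that $\xi_\rho$ belongs to each basis occurring in $W$. We share the factor $(1+|\xi|)^{-b}$ among the coordinates of such a basis. The integral in (1) is then bounded by a product of convergent integrals in one variable.

For (2), use $\zeta(s_\rho)\ll(1+|\xi_\rho|)^{1-\beta_\rho}$ if $\rho\notin J$. If $\rho\in J$ and $\beta_\rho<\frac12$, the functional equation gives $\zeta(s_\rho)\ll(1+|\xi_\rho|)^{1/2-\beta_\rho}|\zeta(1-s_\rho)|$. At most four values of $\zeta$ remain. Their product is bounded by $1$ plus the sum of their fourth powers, and we apply (1) and \eqref{moments}.
\end{proof}

From now on, when $I$ is given, we set $s_\rho=1$ for $\rho\notin I$.

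\begin{prop}\label{mellin}
Let $I\neq\varnothing$, and let $J\subset I$ with $\sharp J\leqslant4$. Let $\beta\in U$ satisfy $0<\beta_\rho<1$ for $\rho\in I$, and $b_J(\beta)<1$. Then for all $a\in V$,
\begin{equation}\label{formula}
E^\pm_I=\frac1{(2\pi)^{\sharp I}}\int_{\R^I}K^\pm(s)G(s)\prod_{\rho\in I}\zeta(s_\rho)Y_\rho^{s_\rho-1}\,d\xi\ \ll\ \delta^{-b_J(\beta)-\eps}\prod_{\rho\in I}Y_\rho^{\beta_\rho-1}.
\end{equation}
If $I$ is small, the same formula holds for $E_I$ with $K$ in place of $K^\pm$, and $E_I\ll\prod_{\rho\in I}Y_\rho^{\beta_\rho-1}$.
\end{prop}

\begin{proof}
The function $F_I^\pm$ is continuous, and its Mellin transform is integrable by lemma \ref{decay}(2) with $b=1$. So the result of applying all the $\mathsf A_{\eta_\rho}$ to it is the integral of $(2\pi)^{-\sharp I}K^\pm(s)\prod\zeta(s_\rho)\eta_\rho^{1-s_\rho}$ over $\beta_\rho=2$. Move the lines one at a time to $\beta_\rho=1-\eps$. The residue at $s_\rho=1$ is the term in which $\mathsf A_{\eta_\rho}$ is replaced by $\int$. Hence the integral over the new lines is $\nabla^I_\eta F^\pm$.

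Summing over $d$ gives the formula for $\beta_\rho=1-\eps$. The admissible $\beta$ form a convex open set, on which the integral of the absolute value is locally bounded by lemmas \ref{euler}(2), \ref{decay} and \ref{integrable}. So the integral does not depend on $\beta$. The upper bound follows by taking $b=b_J(\beta)+\eps$. For small $I$ the proof is the same, using lemmas \ref{smoothing} and \ref{decay}(1).
\end{proof}

\subsection{Estimation of each term}

Let $a\in\cone$, take $\delta\asymp Y^{-2}$, and put $\theta_\rho=\min(2,l_\rho-\Theta)$.

\begin{prop}\label{terms}
\begin{enumerate}
\item We have $E_\rho^*\ll Y_\rho^{-\theta_\rho+\eps}$.
\item If $I$ is small and $\sharp I\in\{2,3\}$, then $E_I\ll\prod_{\rho\in I}Y_\rho^{-\theta_\rho/\sharp I+\eps}$.
\item If $\sharp I\geqslant3$, then $E_I^\pm\ll Y^{-\min(\sharp I,4)/2+\eps}$.
\item If $\sharp I=2$ and $I$ is not small, then $I$ is a cone and $E_I^\pm\ll Y^{-4/3}$.
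\end{enumerate}
\end{prop}

\begin{proof}
(1) The set $\{\rho\}$ is small, so $f_\rho$ is continuous and equals the function $\tilde f_\rho$ of lemma \ref{marginal}. By the trapezoidal rule, $\nabla_\eta f_\rho+\frac12\eta f_\rho(0)\ll\min(\eta,\eta^2)$. If $l_\rho\geqslant3$, this gives
$$E_\rho^*\ll\sum_d\frac{|g_\rho(d)|}d\Bigl(\frac d{Y_\rho}\Bigr)^{2-\eps}\ll Y_\rho^{-2+\eps}.$$
If $l_\rho=2$, then $E_\rho^*=E_{\{\rho\}}$. Two integrations by parts show that the Mellin transform of $f_\rho$ has at most a simple pole, at $0$, and is $O(|s|^{-2})$ at infinity in vertical strips. The pole is cancelled by $G_\rho(0)=0$. We move the line in \eqref{formula} to $\Re s=\Theta-1+\eps$, where $\zeta(s)\ll(1+|s|)^{1-\eps}$, and the bound follows.

(2) Apply proposition \ref{mellin} with $J=I$ and $\beta_\rho=1-(1-\eps)\theta_\rho/\sharp I$ for $\rho\in I$. Since $\theta_\rho\leqslant2$, we have $\beta_\rho>0$ and $b_J(\beta)<1$. For $S\in\mathcal S$ we have $\beta_S>\sharp S-\max_{\rho\in S}l_\rho+\Theta$. Now every $\rho\in S$ satisfies $l_\rho\leqslant\sharp S$, and even $l_\rho\leqslant\sharp S-1$ if $S$ is not primitive. So $\beta\in U$.

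(3) Apply proposition \ref{mellin} with $\sharp J=\min(\sharp I,4)$, taking $\beta_\rho=\frac12+\eps$ on $J$ and $\beta_\rho=1-\eps$ on $I\setminus J$.

(4) Here $t=2$ and $I=\{1,2\}$ is the complement of a maximal cone $\sigma$. If $I$ were not a cone, every other maximal cone would share a facet with $\sigma$, so that $\chi=n+1$. The polytope of an ample class would then be a simplex, which forces $t=1$. So $I$ is a cone.

The function $F^\pm$ is an average of the functions $F$ attached to translates of $\D^\pm$. For these windows all the exponents $\alpha$ are at most $0$. Lemmas \ref{slices} and \ref{planar}, with the two edges ordered so that $\eta_1\leqslant\eta_2$, give $\nabla_\eta^IF^\pm\ll(\eta_1\eta_2)^{2/3}$. The sum over $d$ converges by lemma \ref{euler}(1), because $I$ is a cone.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of theorem \ref{thmB}]
By \eqref{positive} we have $\sum_IE_I^-\leqslant\sum_IE_I\leqslant\sum_IE_I^+$. We subtract the small sets with $\sharp I\leqslant3$ using lemma \ref{smoothing}, and bound the sets with $\sharp I\geqslant4$ by proposition \ref{terms}(3). Proposition \ref{decomp} becomes
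\begin{equation}\label{reduction}
\chi G(\one)\E(a)=\sum_\rho E^*_\rho+\sum_{\substack{I\ \mathrm{small}\\ \sharp I=2,3}}E_I+O\Bigl(Y^{-2+\eps}+\sum_{\substack{I\ \mathrm{not\ small}\\ \sharp I\leqslant3}}\bigl(|E_I^+|+|E_I^-|\bigr)\Bigr).
\end{equation}
The first two sums are $O(\sum_\rho Y_\rho^{-\theta_\rho+\eps})$ by proposition \ref{terms}. A set which is not small has at least $t$ elements, so the remainder is $O(Y^{-\gamma_t+\eps})$. This proves the pointwise estimates.

They contain \eqref{meansquare}, except when $t=2$, or when $t=3$ and $l\geqslant3$. In these two cases, take the same $\delta\asymp B^{-2\kappa}$ for all $|v|\leqslant1$. By proposition \ref{terms}, the only terms of \eqref{reduction} left to treat are the $E_I^\pm$ where $I$ is the complement of a maximal cone.

Use \eqref{formula} with $\beta_\rho=\frac{t-1}{2t}+\eps$ for $\rho\in I$. There $G$ converges absolutely, because $I$ is a cone if $t=2$, and $l\geqslant3$ if $t=3$. The $a_\rho$ with $\rho\in I$ are coordinates on $V$. Lemma \ref{decay}(2) gives $|K^\pm(s)|^2\ll(1+|\xi|)^{-1}W(\xi)$. So Plancherel's formula and the functional equation give
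$$\int_V|E_I^\pm|^2\prod_{\rho\in I}Y_\rho^{2-2\beta_\rho}\,da\ll\int_{\R^I}W(\xi)(1+|\xi|)^{-2t\eps}\sum_{\rho\in I}|\zeta(1-s_\rho)|^{2t}d\xi\ll1,$$
by lemma \ref{integrable}(1) and \eqref{moments}. Since $\sum_{\rho\in I}(1-\beta_\rho)=\frac{t+1}2-t\eps$, we get \eqref{meansquare}.
\end{proof}

\section{Optimality of the exponents}

We follow the classical method of exhibiting a pole of the Mellin transform in $B$.

\subsection{Products of projective spaces}

\begin{proof}[Proof of theorem \ref{thmC}(1)]
Take $X=\Proj^k\times X'$ with $X'=(\Proj^{l-1})^{t-1}$, where $k=1$ if $l=2$ and $k=l$ otherwise. Let $u_\rho$ be $1$ on the edges of $\Proj^k$ and $3$ on those of $X'$, so that $\kappa=1$. For an ample window $\D$, let $\varphi(x)$ be the measure, for the measure $\nu$ of $X'$, of the slice of $\D$ over $\log x$. Applying \eqref{first} to $X'$ and to these slices gives
$$\sum_{P\in\Proj^k(\Q)}\varphi(H(P)/B)=\tau(\Proj^k)B^{k+1}\bigl(\nu(\D)+\E(\log(B)u)+O(B^{-3+\eps})\bigr),$$
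where $H$ is the usual height. The integral of the left side against $B^{-s-1}dB$ is $\widehat\varphi(s)Z(s)$, where $\widehat\varphi(s)=\int\varphi(x)x^{s-1}dx$ and
$$Z(s)=\sum_PH(P)^{-s}=\frac1{\zeta(s)}\sum_{j\ \mathrm{odd}}\binom{k+1}j2^{k+1-j}\zeta(s-k-1+j).$$
Suppose that $\E(\log(B)u)\ll B^{-\theta}$, where we may assume $\theta<3$. Then $\widehat\varphi Z$ has no pole with $k+1-\theta<\Re s<k+1$.

If $k\geqslant3$, then $Z$ has a pole at $k-1$ and $\widehat\varphi(k-1)>0$. This contradicts $\theta>2$. If $k=1$, then $Z(s)=4\zeta(s-1)/\zeta(s)$. Since $\theta>2-\Theta$, it has a pole at a non-trivial zero of $\zeta$ with real part larger than $2-\theta$. The function $\widehat\varphi$ does not vanish there if $\D$ is chosen with small enough diameter, and we again get a contradiction.
\end{proof}

\subsection{The exact exponent for a given variety}

\begin{proof}[Proof of theorem \ref{thmC}(2)]
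We rescale $u$ so that $\kappa=1$, and take $a=\log(B)u$ and $\D=\lambda\D_0+v$. Let $\mathcal J$ consist of the sets $\{\rho\}$ with $\rho$ minimal and $l_\rho=2$, and of the primitive pairs of minimal edges. We claim that for some $\eps_0\in(0,\frac16)$,
\begin{equation}\label{principal}
\chi G(\one)\E(\log(B)u)=\sum_{I\in\mathcal J}E_I+O(B^{\Theta-2-\eps_0}).
\end{equation}
As $t\geqslant4$, the remainder in \eqref{reduction} is $O(B^{-2+\eps})$. The single edges and primitive pairs outside $\mathcal J$ are covered by proposition \ref{terms}. For a pair which is a cone, proposition \ref{mellin} with $\beta_\rho=\eps$ gives $O(B^{-2+2\eps})$. For a triple we apply it with $\beta_\rho=\max(\frac\Theta2,\frac13)+\eps$, and note that $\min(3-\frac32\Theta,2)>2-\Theta$. This proves \eqref{principal}.

For $I\in\mathcal J$, put $\Psi_I(z)=\int_0^\infty E_I\,B^{-z-1}dB$. By \eqref{trivial} this converges for $-1<\Re z<0$, and it is computed by Mellin inversion from proposition \ref{mellin}. For a pair, we find
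$$\Psi_I(z)=\frac1{2\pi}\int_\R K(s)G(s)\zeta(s_1)\zeta(s_2)\,dx,\qquad s_1=1+\tfrac z2+ix,\quad s_2=1+\tfrac z2-ix.$$
Let $z$ lie in a compact subset of the strip $-2<\Re z<0$. Then $K(s)\ll(1+|x|)^{-2}$ by lemma \ref{decay}(1), and $\zeta(s_1)\zeta(s_2)\ll(1+|x|)^{-\Re z/2+\eps}$ by the convexity bound. So lemma \ref{euler}(4) shows that $\zeta(z+2)\Psi_I(z)$ is holomorphic in this strip. For a single edge, \eqref{kernel} gives
$$\Psi_{\{\rho\}}(z)=\mathcal G_\rho(z)\int_\D e^{za_\rho}d\nu(a),\qquad\mathcal G_\rho(z)=\Bigl(\chi_\rho+\frac{\chi-\chi_\rho}{z+1}\Bigr)\zeta(z+1)G_\rho(z+1),$$
which is meromorphic for $\Re z>-5/3$.

Let $z_0+2$ be a zero of $\zeta$ with real part at least $\frac12$, and let $j$ be its multiplicity. The pairs give poles of order at most $j$ at $z_0$. The first two factors of $\mathcal G_\rho$ do not vanish at $z_0$, since $z_0+1$ is not real and has negative real part. So, by lemma \ref{euler}(3), an edge with $k_\rho\geqslant3$ gives a pole of $\mathcal G_\rho$ of order at least $3j-1>j$.

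Let $j'>j$ be the largest order of a pole at $z_0$ among the $\mathcal G_\rho$ with $\{\rho\}\in\mathcal J$, and let $b_\rho$ be the coefficient of $(z-z_0)^{-j'}$ in $\mathcal G_\rho$. The corresponding coefficient of $\sum_{I\in\mathcal J}\Psi_I$ is
\begin{equation}\label{residue}
\int_{\lambda\D_0+v}\ \sum_{\{\rho\}\in\mathcal J}b_\rho e^{z_0a_\rho}\,d\nu(a).
\end{equation}
The fan is the normal fan of the polytope $\{x\in\R_{\geqslant0}^{\Sigma(1)}\mid\pi(x)=L\}$, for $L$ ample. Hence exchanging two edges whose divisors have the same class preserves the set of cones, and two such edges have the same $b_\rho$. Distinct classes give linearly independent exponentials, so the integrand in \eqref{residue} is not identically zero. Letting $\lambda\to0$, we see that \eqref{residue} is a non-zero real analytic function of $(\lambda,v)$. Therefore, for $(\lambda,v)$ outside a null set, $\sum\Psi_I$ has a pole at each of the countably many points $z_0$.

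Fix such a pair $(\lambda,v)$, and suppose that $\E(\log(B)u)\ll B^{\Theta-2-\eps_1}$ with $0<\eps_1\leqslant\eps_0$. By \eqref{principal}, $\sum\Psi_I$ is holomorphic for $\Theta-2-\eps_1<\Re z<0$. By the definition of $\Theta$, this strip contains one of the points $z_0$. This contradiction ends the proof.
\end{proof}

\end{document}
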